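\documentclass{amsart}
\usepackage{amssymb,amsmath,bm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\OB}{\mathcal{OB}}
\newcommand{\vp}{{\bm\varphi}}
\newcommand{\ps}{{\bm\psi}}
\newcommand{\ub}{{\bm u}}
\newcommand{\vb}{{\bm v}}
\newcommand{\wb}{{\bm w}}
\newcommand{\xb}{{\bm\xi}}
\newcommand{\one}{{\bm 1}}
\newcommand{\ci}{\mathrm i}
\newcommand{\tp}{\widehat\tau_p}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\diag}{diag}
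\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\supp}{supp}

\title[Rates and step size thresholds for multicomponent BEC]{Exact Convergence Rates and Step Size Thresholds of Riemannian Gradient Methods for Rotating Multicomponent Bose--Einstein Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Riemannian gradient descent for the Gross--Pitaevskii energy of a rotating condensate with $p$ components. The local convergence theorem of Hermann, Stykel and Yadav is extended to all local minimizers, all repulsive interactions and all coercive Lipschitz metrics, with the exact rate whenever convergence is linear. We then determine which step sizes are safe for all models. For the energy-adaptive method, the optimal range is $\tau\le 2/3$. For positive semidefinite interaction matrices, it widens to at least $\tau\le(\sqrt{17}-1)/4$, and to $\tau\le7/8$ for two components. In contrast to the single-component case, the undamped inverse iteration can be unstable at a nondegenerate ground state. For the Lagrangian-based method with $p\ge2$, the optimal range is $\tau\le2/p$. Finally, for interaction strength $\kappa$, the energy-adaptive method decreases the energy and converges globally along the whole sequence for step sizes of order $\kappa^{-1/2}$, instead of $\kappa^{-2}$. This order is optimal for energy decay.
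\end{abstract}

\maketitle

\section{Introduction}

A rotating mixture of $p$ Bose--Einstein condensates (BECs) in a domain $\D\subset\R^d$, $d=2,3$, is described by a tuple $\vp=(\varphi_1,\ldots,\varphi_p)$ of complex wave functions. Its \emph{ground states} minimize the Gross--Pitaevskii energy
\begin{equation}\label{eq:energy}
\E(\vp)=\sum_{j=1}^p\int_\D \frac12|\nabla\varphi_j|^2+\frac12V_j|\varphi_j|^2-\frac12\Omega_j\overline{\varphi_j}\mathcal L_3\varphi_j+\frac14\rho_j(\vp)|\varphi_j|^2
\end{equation}
among all states with prescribed masses $\int_\D|\varphi_j|^2=N_j>0$. Here $V_j$ are trapping potentials, $\Omega_j$ are rotation frequencies, $\mathcal L_3=-\ci(x_1\partial_{x_2}-x_2\partial_{x_1})$, and $\rho_j(\vp)=\sum_i\kappa_{ij}|\varphi_i|^2$ with an interaction matrix $K=[\kappa_{ij}]$.

Riemannian gradient descent (RGD) is a standard method for this problem, and for $p=1$ its theory is well developed. Henning and Peterseim \cite{HenP20} introduced the energy-adaptive variant (eaRGD), a damped inverse iteration, and proved energy decay for small step sizes. Local convergence holds for every step size $\tau\le1$, without rotation \cite{Hen23} and with it \cite{HenY25}. General metrics were treated in \cite{FenT25}. Feng, Henning and Tang \cite{FHT26} showed that the Morse--Bott condition separates linear from sublinear local convergence. For the discretized non-rotating problem, Zheng and Zhang \cite{ZheZ26} bounded the Riemannian Hessian in several metrics and proved convergence of the whole sequence.

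Multicomponent condensates were studied in \cite{AHPS25} without rotation, where the Lagrangian-based method (LagrRGD) was proposed, and by Hermann, Stykel and Yadav \cite{HSY25} with rotation. The main result of the latter work, \cite[Th.~6.3]{HSY25}, gives local convergence modulo phase at a rate $\varrho+\epsilon$. It requires a locally quasi-unique ground state, a positive definite $K$, and a phase invariant, horizontally compatible product metric. For eaRGD, it yields the range $\tau<2/3$. The step size $\tau=1$ works for both methods in all experiments of \cite{HSY25}, but is not guaranteed by the theory. Global convergence is obtained there for subsequences and, under quasi-uniqueness, for densities.

In Theorem~\ref{th:local}, we remove the assumptions just listed, prove that the iterates themselves converge, and eliminate the $\epsilon$ from the rate. The qualitative part of this theorem is the multicomponent counterpart of the results in \cite{FHT26}.

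Our principal results concern the step sizes which this theorem covers, and here the single-component picture breaks down. They are summarized in the following table, in which
\[
\widehat\tau_1=1,\qquad \widehat\tau_2=\tfrac78,\qquad \tp>\tfrac14(\sqrt{17}-1)=0.7807\ldots\quad\text{for all }p.
\]
\begin{center}\small
\begin{tabular}{llll}
\toprule
method & matrix $K$ & always converges locally & can be unstable\\
\midrule
eaRGD & repulsive & $\tau\le2/3$ & every $\tau>2/3$\\
eaRGD & also semidefinite & $\tau\le\tp$ & $\tau=1$, if $p\ge2$\\
LagrRGD, $p\ge2$ & repulsive & $\tau\le2/p$ & every $\tau>2/p$\\
\bottomrule
\end{tabular}
\end{center}
The counterexamples in the first row have $d=3$ and large $p$. The second row improves the constant $2/3$ under the hypotheses of \cite{HSY25}, by means of a maximum principle for all subfamilies of components. It also shows that the natural guess $\tau\le1$ is false. We do not determine the exact threshold in that row.

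For $K=\kappa K_0$, the global result \cite[Th.~6.5]{HSY25} requires $\tau=O(\kappa^{-2})$. If $K_0$ has a positive diagonal, we prove energy decay and convergence of the whole sequence for $\tau\le c\,\kappa^{-1/2}$, and show that this order is optimal for energy decay. In two dimensions, our step size bound depends only on $K$ and the masses.

Section~\ref{sec:setting} fixes the setting. Section~\ref{sec:local} contains the local theorem, Section~\ref{sec:steps} the step size thresholds, and Section~\ref{sec:global} the global results. Open questions are listed in Section~\ref{sec:conclusion}. The longest construction is deferred to Appendix~\ref{app}.

\textbf{Notation.} We write $(v,w)=\re\int_\D v\overline w$, and $\|\cdot\|$ for the $L^2$-norm. The spectral norm of $K$ is $\|K\|_2$, its diagonal part is $\Diag K$, and $\one=(1,\ldots,1)^T$. The smallest and largest masses are $N_{\min}$ and $N_{\max}$. Positive constants $c,C$ may change from line to line.

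\section{Constrained energy minimization and Riemannian gradient descent}\label{sec:setting}

This section recalls the framework of \cite{HSY25} and introduces the spectral quantities that govern convergence.

\subsection{Mathematical model}
Let $\D$ be bounded and convex, and view $H=[H_0^1(\D,\C)]^p$ as a real Hilbert space. The following assumptions are in force throughout.
\begin{itemize}
\item[\bf A1:] Each $V_j$ is bounded and non-negative.
\item[\bf A2:] $V_j\ge\frac{1+\varepsilon_j}4\Omega_j^2(x_1^2+x_2^2)$ for some $\varepsilon_j>0$.
\item[\bf A3:] $\kappa_{ij}=\kappa_{ji}\ge0$ for all $i,j$.
\end{itemize}
Set $\nabla_j=\nabla+\frac\ci2\Omega_j(x_2,-x_1,0)^T$, omitting the last entry if $d=2$, and $V_j^{\rm R}=V_j-\frac14\Omega_j^2(x_1^2+x_2^2)\ge0$. The forms
\[
a_{\vp,j}(v,w)=\re\int_\D\nabla_jv\cdot\overline{\nabla_jw}+\big(V_j^{\rm R}+\rho_j(\vp)\big)v\overline w
\]
belong to the operators $\A_{\vp,j}=-\Delta+V_j-\Omega_j\mathcal L_3+\rho_j(\vp)$. Their sum $a_\vp\ge a_{\bm0}$ is bounded and coercive on $H$ \cite[Prop.~3.1]{HSY25}. With $\langle\alpha,\beta\rangle_K=\sum_{i,j}\kappa_{ij}\int_\D\alpha_i\beta_j$, expanding \eqref{eq:energy} gives
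\begin{equation}\label{eq:diff}
\E(\ps)-\E(\vp)=\tfrac12\big(a_\vp(\ps,\ps)-a_\vp(\vp,\vp)\big)+\tfrac14\langle\delta,\delta\rangle_K,\qquad\delta_j=|\psi_j|^2-|\varphi_j|^2.
\end{equation}
If $w\in H_0^1$ and $\A_{\vp,j}w=f\in L^2$, then $\Delta w\in L^2$ because $H^1\subset L^6$. Since $\D$ is convex, $w\in H^2\subset C(\overline\D)$, and
\begin{equation}\label{eq:kato}
\tfrac12\Delta|w|^2=|\nabla_jw|^2+(V_j^{\rm R}+\rho_j)|w|^2-\re(f\overline w)\ge\rho_j|w|^2-\re(f\overline w).
\end{equation}

The constraint manifold and its tangent spaces are
\[
\OB=\{\vp\in H:\|\varphi_j\|^2=N_j\ \forall j\},\qquad T_\vp=\{\vb\in H:(\varphi_j,v_j)=0\ \forall j\}.
\]
For $\vp\in\OB$, let $\lambda_j=a_{\vp,j}(\varphi_j,\varphi_j)/N_j>0$ and $\Lambda=\diag(\lambda_1,\ldots,\lambda_p)$. The state $\vp$ is a (constrained) \emph{critical point} if $\A_{\vp,j}\varphi_j=\lambda_j\varphi_j$ for all $j$. The Hessian at such a point is the following form on $T_\vp$:
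\begin{align*}
h_\vp(\vb,\wb)&=a_\vp(\vb,\wb)+b_\vp(\vb,\wb)-(\vb\Lambda,\wb),\\
b_\vp(\vb,\wb)&=2\sum_{i,j}\kappa_{ij}\int_\D\re(\varphi_i\overline{v_i})\re(\varphi_j\overline{w_j}).
\end{align*}
We drop the index $\vp$ when the point is clear. By Rellich's theorem, the form $h-a_{\bm0}$ is compact.

\subsection{Riemannian gradient descent method}
Near a critical point $\vp_*$, we require only the following of the metric.
\begin{itemize}
\item[\bf B:] $g_\vp$ is a bounded symmetric bilinear form on $H$ which depends Lipschitz continuously on $\vp$, and $g_{\vp_*}$ is coercive on $T_{\vp_*}$.
\end{itemize}
The gradient $\grad_g\E(\vp)\in T_\vp$ is the $g_\vp$-representative of $\E'(\vp)|_{T_\vp}$. With the normalization $\mathcal N(\vb)_j=N_j^{1/2}v_j/\|v_j\|$, the RGD iteration reads
\begin{equation}\label{eq:RGD}
\vp_{k+1}=\mathcal N\big(\vp_k-\tau_k\grad_g\E(\vp_k)\big).
\end{equation}

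Define the operator $S$ on $T_{\vp_*}$ by $g_{\vp_*}(S\vb,\wb)=h(\vb,\wb)$. It is self-adjoint and Fredholm. Hence $T_0=\ker S$ is finite-dimensional, and $S$ is invertible on the $g_{\vp_*}$-orthogonal complement $T_1$. Let $\eta_+$ be the maximum of the spectrum of $S$, that is, the supremum of $h(\vb,\vb)/g_{\vp_*}(\vb,\vb)$. At a local minimizer, we have $S\ge0$. We then let $\eta_->0$ be the minimum of the spectrum of $S|_{T_1}$ and put
\[
\varrho_\tau(\vp_*)=\max\{1-\tau\eta_-,\ \tau\eta_+-1\}.
\]

\begin{definition}
A critical point $\vp_*$ satisfies the \emph{Morse--Bott condition} if the critical points near it form a $C^1$-manifold of dimension $\dim T_0$. A local minimizer is \emph{locally quasi-unique} if $T_0$ is the tangent space of the orbit $\{\vp_*\Theta:\Theta\text{ diagonal and unitary}\}$.
\end{definition}

\section{Local convergence analysis}\label{sec:local}

We work in a chart of $\OB$ and use a {\L}ojasiewicz inequality in place of a phase alignment. The two lemmas below follow well-known arguments from \cite{Sim83} and \cite{AMA05,AttB09}, respectively.

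Let $\vp_*$ be a critical point at which {\bf B} holds, and let $|\cdot|$ be the norm of $g_{\vp_*}$ on $T_{\vp_*}$. The map $\Xi(z)=\mathcal N(\vp_*+z)$ is an analytic chart near $z=0$ with $\Xi'(0)=I$. The function
\[
f(z)=\E(\Xi(z))-\E(\vp_*)=\tfrac12h(z,z)+O(|z|^3)
\]
is analytic. Let $r(z)$ be its gradient in the pulled-back metric, which differs from $g_{\vp_*}$ by $O(|z|)$. Then $r(z)=Sz+O(|z|^2)$. Since $\mathcal N(\vp+\vb)=\vp+\vb+O(\|\vb\|_H^2)$ for $\vb\in T_\vp$, one step of \eqref{eq:RGD} with bounded $\tau$ maps $z$ to
\begin{equation}\label{eq:step}
z^+=z-\tau r(z)+O(\tau^2|r(z)|^2)=(I-\tau S)z+O(|z|^2).
\end{equation}
Taylor expansion of $f$ at $z$ now gives
\begin{equation}\label{eq:descent}
f(z)-f(z^+)\ge\tau\big(1-\tfrac12\tau\eta_+-C|z|\big)|r(z)|^2.
\end{equation}

Let $P_0,P_1$ be the orthogonal projections onto $T_0,T_1$, and let $\nabla f$ be the gradient with respect to $g_{\vp_*}$. By the implicit function theorem, the small solutions of $P_1\nabla f=0$ form the graph of an analytic map $\pi$ from a neighborhood of $0\in T_0$ to $T_1$. Put $\widehat f(y)=f(y+\pi(y))$.

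\begin{lemma}[Gradient inequality]\label{lem:loj}
There is $\theta\in[\frac12,1)$ such that $|f(z)|^\theta\le C|r(z)|$ near $0$. The Morse--Bott condition holds if and only if $\widehat f=0$ near $0$, and then one can take $\theta=\frac12$. It holds at a locally quasi-unique minimizer, where all nearby critical points have the form $\vp_*\Theta$.
\end{lemma}

\begin{proof}
Write $z=y+\pi(y)+x$ with $y\in T_0$ and $x\in T_1$. Invertibility of $S|_{T_1}$ gives $|x|\le C|r(z)|$. Moreover, $|f(z)-\widehat f(y)|\le C|x|^2$ and $|\nabla\widehat f(y)|=|\nabla f(z-x)|\le C|r(z)|$. The first claim thus follows from {\L}ojasiewicz's inequality $|\widehat f|^\theta\le C|\nabla\widehat f|$ for analytic functions of finitely many variables. If $\widehat f=0$, we obtain $\theta=\frac12$.

The critical points are those points of the graph at which $\nabla\widehat f=0$. A submanifold of the graph of dimension $\dim T_0$ is open in the graph. This proves the other claims.
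\end{proof}

\begin{lemma}[Finite length]\label{lem:length}
Fix $c_0,\tau_{\max}>0$. For every small $\delta>0$, there is $\delta'>0$ with the following property. Suppose that $|z_0|<\delta'$, $\tau_k\le\tau_{\max}$, and
\[
0\le f(z_{k+1})\le f(z_k)-c_0|r(z_k)|^2\qquad\text{whenever }|z_k|<\delta.
\]
Then $|z_k|<\delta$ for all $k$, and $z_k$ converges to a critical point $z_\infty$ with $f(z_\infty)=0$. Moreover, $|z_k-z_\infty|=O(k^{-\alpha})$ for some $\alpha>0$. If $\theta=\frac12$, then $|z_k-z_\infty|\le Cq^k|z_0|$, with $C$ and $q<1$ independent of $z_0$.
\end{lemma}

\begin{proof}
Put $f_k=f(z_k)$. If some $f_k$ vanishes, the sequence becomes constant. Otherwise, as long as $|z_k|<\delta$, concavity and Lemma~\ref{lem:loj} give
\[
f_k^{1-\theta}-f_{k+1}^{1-\theta}\ge(1-\theta)f_k^{-\theta}c_0|r(z_k)|^2\ge c|r(z_k)|\ge c|z_{k+1}-z_k|.
\]
By induction, $|z_k|\le|z_0|+Cf_0^{1-\theta}<\delta$ if $\delta'$ is small. Hence $z_k$ converges, $r(z_k)\to0$, and $|z_k-z_\infty|\le Cf_k^{1-\theta}$. Finally, $f_k-f_{k+1}\ge cf_k^{2\theta}$. For $\theta=\frac12$, this is geometric decay starting from $f_0\le C|z_0|^2$. For $\theta>\frac12$, it implies $f_{k+1}^{1-2\theta}-f_k^{1-2\theta}\ge c$, so that $f_k=O(k^{-1/(2\theta-1)})$.
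\end{proof}

\begin{theorem}[Local convergence of RGD]\label{th:local}
Let $\vp_*$ be a local minimizer of $\E$ on $\OB$, let {\bf B} hold, and let $\tau_k=\tau>0$.
\begin{itemize}
\item[\rm(i)] Let $\tau<2/\eta_+$. For every neighborhood $\mathcal U$ of $\vp_*$ and all $\vp_0$ sufficiently close to $\vp_*$, the iterates stay in $\mathcal U$ and converge in $H$ to a local minimizer $\vp_\infty$ with $\E(\vp_\infty)=\E(\vp_*)$. The error is $O(k^{-\alpha})$ for some $\alpha>0$.
\item[\rm(ii)] If, in addition, the Morse--Bott condition holds, then
\begin{equation}\label{eq:rate}
\|\vp_k-\vp_\infty\|_H\le C\,\varrho_\tau(\vp_\infty)^k\,\|\vp_0-\vp_*\|_H
\end{equation}
with $C$ independent of $k$ and $\vp_0$, and $\varrho_\tau(\vp_\infty)\to\varrho_\tau(\vp_*)<1$ as $\vp_0\to\vp_*$. (If $\varrho_\tau(\vp_*)=0$, replace the rate by any fixed positive number.)
\item[\rm(iii)] Conversely, suppose in {\rm(i)} that $\|\vp_k-\vp_\infty\|_H\le Cq^k\|\vp_0-\vp_*\|_H$ for some $q<1$ and all $\vp_0$ near $\vp_*$. Then the Morse--Bott condition holds and $q\ge\varrho_\tau(\vp_*)$.
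\item[\rm(iv)] If $\tau>2/\eta_+$, there is $c>0$ such that $\sup_k\E(\vp_k)\ge\E(\vp_*)+c$ for initial guesses arbitrarily close to $\vp_*$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) follows from \eqref{eq:descent} and Lemma~\ref{lem:length}.

(ii) In the chart $\Xi$, the operator $S$ of a nearby critical point depends continuously in norm on that point. Its kernel contains the tangent space of the critical manifold, which has dimension $\dim T_0$. Hence no nonzero eigenvalue splits off from $0$, and $\eta_\pm$ are continuous along this manifold.

Put $\epsilon=\|\vp_0-\vp_*\|_H$ and $\varrho=\varrho_\tau(\vp_\infty)$. We now center the chart, the norm and the projections at $\vp_\infty$. The constants in \eqref{eq:step} are uniform in the center, and $|z_k|\le C\epsilon q^k$ by Lemma~\ref{lem:length}. Let $m_k=\sup_{l\ge k}|z_l|$ and $n_k=\sup_{l\ge k}|P_1z_l|$. Since $P_0S=0$ and $z_l\to0$, \eqref{eq:step} gives
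\[
|P_0z_l|\le C\sum_{i\ge l}|z_i|^2\le C\epsilon m_k\qquad\text{for }l\ge k.
\]
Thus $m_k\le2n_k$ for small $\epsilon$. Applying $P_1$ to \eqref{eq:step}, we find $n_{k+1}\le(\varrho+C\epsilon q^k)n_k$. The product $\prod_k(1+C\epsilon q^k/\varrho)$ is uniformly bounded, and \eqref{eq:rate} follows. The argument also applies with any larger number in place of $\varrho$, which covers the case $\varrho_\tau(\vp_*)=0$.

(iii) We return to the chart at $\vp_*$ and put $L=I-\tau S$. For $z_0=ty$ and fixed $k$, we have $z_k=tL^ky+O(t^2)$. Letting $t\to0$ in $|z_{k+1}-z_k|\le Cq^k|z_0|$ gives $\tau|SL^ky|\le Cq^k|y|$ for all $y$ and $k$. Hence $|1-\tau\eta_\pm|\le q$.

For $y\in T_0$, we obtain $\limsup_{t\to0}|z_\infty/t-y|\le Cq^k|y|$ for every $k$, so $z_\infty=ty+o(t)$. As $\widehat f(P_0z_\infty)=f(z_\infty)=0$, the lowest nonzero homogeneous term of $\widehat f$, if there were one, would vanish at every $y\in T_0$. Thus $\widehat f=0$.

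(iv) Now $L$ has norm $\varrho=\tau\eta_+-1>1$. Given $n$, the spectral theorem provides a unit vector $y$ with $h(L^ny,L^ny)\ge\frac12\eta_+\varrho^{2n}$. Let $z_0=\epsilon\varrho^{-n}y$. If $k\le n$ and $|z_l|\le2\epsilon\varrho^{l-n}$ for all $l<k$, then
\[
|z_k-L^kz_0|\le C\epsilon^2\sum_{l<k}\varrho^{k-1-l}\varrho^{2(l-n)}\le C\epsilon^2\varrho^{2(k-n)}.
\]
For a small $\epsilon$ independent of $n$, this closes the induction and yields $f(z_n)\ge\frac14\eta_+\epsilon^2-C\epsilon^3>0$. Since $z_0\to0$ as $n\to\infty$, the claim follows.
\end{proof}

\begin{remark}
Let $\vp_*$ be locally quasi-unique and the metric phase invariant, as in \cite[Th.~6.3]{HSY25}. Then $\vp_\infty=\vp_*\Theta$, the space $T_1$ is the horizontal space, and $\varrho_\tau(\vp_\infty)=\varrho_\tau(\vp_*)$ is the spectral radius of that theorem. Thus \eqref{eq:rate} is its estimate with $\epsilon=0$ and with a single phase $\Theta$ for all $k$.
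\end{remark}

\section{Admissible step sizes}\label{sec:steps}

In view of Theorem~\ref{th:local}, we call $\tau>0$ \emph{admissible} at a critical point if $\tau\eta_+<2$, and \emph{unstable} if $\tau\eta_+>2$. Since $\eta_+$ is not known in advance, we look for step sizes that are admissible for all models. For both metrics below, $S-I$ is compact. Therefore, for any $\eta>1$,
\begin{equation}\label{eq:strict}
h(\vb,\vb)<\eta\, g_{\vp_*}(\vb,\vb)\ \text{ on }T_{\vp_*}\setminus\{0\}\quad\Longrightarrow\quad\eta_+<\eta.
\end{equation}

\subsection{Energy-adaptive Riemannian gradient descent method}
This method uses $g_\vp=a_\vp$, which satisfies {\bf B}. Our key tool extends the classical bound $\kappa|\varphi|^2\le\lambda$ for one component. Its proof is in the spirit of the theory of invariant convex regions \cite{AliP87,Wei75}.

\begin{lemma}[Maximum principle for subfamilies]\label{lem:max}
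Let $K$ be positive semidefinite, let $\vp$ be a critical point, and put $s_j=|\varphi_j|^2$. Then, for every $J\subset\{1,\ldots,p\}$,
\[
W_J(s):=\sum_{i,j\in J,\ i\le j}\kappa_{ij}s_is_j-\sum_{j\in J}\lambda_js_j\le0\qquad\text{in }\D.
\]
\end{lemma}

\begin{proof}
The $s_j$ are continuous and vanish on $\partial\D$. Suppose that the maximum of $W_J(s(x))$ over all $J$ and $x$ is positive. Choose a maximizing pair $(J,x_0)$ with $J$ of least cardinality. Then $J\ne\emptyset$, $x_0\in\D$, and for each $j\in J$,
\[
0<W_J-W_{J\setminus\{j\}}=s_j\Big(\sum_{i\in J}\kappa_{ij}s_i-\lambda_j\Big)\qquad\text{at }x_0.
\]
By {\bf A3}, this implies $(\rho_j-\lambda_j)s_j>0$ at $x_0$. Hence, by \eqref{eq:kato}, $\Delta s_j\ge2(\rho_j-\lambda_j)s_j\ge c>0$ near $x_0$. It also implies that
\[
\mu_j:=\partial_{s_j}W_J(s(x_0))=\kappa_{jj}s_j(x_0)+\sum_{i\in J}\kappa_{ij}s_i(x_0)-\lambda_j>0.
\]
The Hessian of $W_J$ is a principal submatrix of $K+\Diag K$, so $W_J$ is convex. Consequently,
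\[
\sum_{j\in J}\mu_j\big(s_j(x)-s_j(x_0)\big)\le W_J(s(x))-W_J(s(x_0))\le0.
\]
Thus $\sum_{j\in J}\mu_js_j$ is strictly subharmonic near $x_0$ and has a maximum there. This contradicts the mean value inequality.
\end{proof}

Let $\tp$ be the solution in $(0,1]$ of
\begin{equation}\label{eq:taup}
p\,\tau=1+(p-1)\sqrt{1-\tau/2}.
\end{equation}
The left side minus the right side increases with $\tau$. It is non-negative at $\tau=1$ and negative at $\tau=\frac14(\sqrt{17}-1)$, where $\tau=\sqrt{1-\tau/2}$. Hence $\tp$ is well defined and exceeds $\frac14(\sqrt{17}-1)$. The first three values are $1$, $\frac78$ and $\frac19(2+\sqrt{31})\approx0.841$.

\begin{theorem}[Admissible step sizes for eaRGD]\label{th:ea}
At every critical point, all $\tau\le2/3$ are admissible. If $K$ is positive semidefinite, then all $\tau\le\tp$ are admissible.
\end{theorem}

\begin{proof}
Fix $\vb\in H\setminus\{0\}$ and a point of $\D$. Let $t_j=|v_j|/|\varphi_j|$ if $\varphi_j\ne0$, and $t_j=0$ otherwise. Put
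\[
c_{ij}=\kappa_{ij}s_is_j,\qquad P=\sum_jc_{jj}t_j^2,\qquad Q=\sum_{i<j}c_{ij}t_it_j.
\]
The integrand of $b(\vb,\vb)$ is at most $2P+4Q$, whereas
\begin{equation}\label{eq:rho}
\sum_j\rho_j|v_j|^2\ge P+\sum_{i<j}c_{ij}(t_i^2+t_j^2)\ge P+2Q.
\end{equation}
As in \cite{HSY25}, this gives $h(\vb,\vb)<3a(\vb,\vb)$, and \eqref{eq:strict} yields $\eta_+<3$.

Now let $K$ be positive semidefinite. Apply Lemma~\ref{lem:max} with $J=\{j:t_j^2>\sigma\}$ and integrate over $\sigma>0$. The result is
\begin{equation}\label{eq:layer}
\sum_j\lambda_j|v_j|^2\ge P+\sum_{i<j}c_{ij}\min\{t_i^2,t_j^2\}.
\end{equation}
Let $m=2/\tp-1\in[1,\frac12(\sqrt{17}-1))$ and $\mu=\sqrt{m(m+1)}<2$. Equation \eqref{eq:taup} becomes $m-1=(p-1)(2-\mu)$. Semidefiniteness gives $2c_{ij}t_it_j\le c_{ii}t_i^2+c_{jj}t_j^2$, hence $2Q\le(p-1)P$. Moreover,
\[
m\max\{t_i^2,t_j^2\}+(m+1)\min\{t_i^2,t_j^2\}\ge2\mu t_it_j.
\]
Combining these facts with \eqref{eq:rho} and \eqref{eq:layer}, we obtain
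\begin{align*}
\sum_j(m\rho_j+\lambda_j)|v_j|^2&\ge(m+1)P+2\mu Q\\
&=2P+(2-\mu)(p-1)P+2\mu Q\ge2P+4Q.
\end{align*}
Integration gives $b(\vb,\vb)-(\vb\Lambda,\vb)\le m\sum_j\int_\D\rho_j|v_j|^2<m\,a(\vb,\vb)$. By \eqref{eq:strict}, $\eta_+<m+1=2/\tp$.
\end{proof}

\subsection{Instability for larger step sizes}
All our counterexamples have $\Omega_j=0$, so that {\bf A2} reduces to {\bf A1}. They rely on Jacobi's identity
\begin{equation}\label{eq:jacobi}
\int_\D|\nabla v|^2+\frac{\Delta\phi}\phi|v|^2=\int_\D\phi^2\Big|\nabla\frac v\phi\Big|^2,\qquad v\in H_0^1,
\end{equation}
for positive $\phi\in C^2(\D)$ with bounded $\Delta\phi/\phi$. It follows by integration by parts for test functions and then by density.

\begin{lemma}[Prescribed ground states]\label{lem:prescribed}
Let $K$ be positive semidefinite, and let $\varphi_j\in H_0^1\cap C^2(\D)$ be positive and bounded. Suppose that, for some constants $\lambda_j$, the potentials $V_j:=\lambda_j+\Delta\varphi_j/\varphi_j-\rho_j(\vp)$ are bounded and non-negative. Then $\vp$ is a locally quasi-unique ground state for $\Omega_j=0$ and $N_j=\|\varphi_j\|^2$, and it is unique up to phases.
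\end{lemma}

\begin{proof}
By \eqref{eq:jacobi}, $a(\vb,\vb)-(\vb\Lambda,\vb)\ge0$, with equality only if $v_j\in\C\varphi_j$ for all $j$. Both $b$ and $\langle\cdot,\cdot\rangle_K$ are non-negative forms. The claims follow from \eqref{eq:diff} and the definition of $h$.
\end{proof}

\begin{theorem}[Failure of the undamped inverse iteration]\label{th:one}
For every $\D$ and every $p\ge2$, there is a model with positive definite $K$ and a locally quasi-unique ground state, unique up to phases, at which $\tau=1$ is unstable for eaRGD.
\end{theorem}

\begin{proof}
It suffices to treat $p=2$, since uncoupled components can be added. Fix balls $B_0\Subset B_1\Subset\D$ and a three-dimensional space $\mathcal X\subset C_c^\infty(B_0,\R)$. Choose $\mu>0$ with $\|\nabla\vartheta\|^2<\mu\|\vartheta\|^2$ on $\mathcal X\setminus\{0\}$.

Let $u$ be smooth and positive in $\D$ with $u^2\le\frac12$, equal to a multiple of $e^{\sqrt\mu x_1}$ on $B_1$ and to a multiple of the first Dirichlet eigenfunction near $\partial\D$. Let $\xi\in C_c^\infty(B_1,[0,1])$ equal $1$ on $B_0$, and put
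\[
\lambda_2=1+\|\Delta u/u\|_{L^\infty},\quad \ell=\lambda_2+\mu,\quad R=\xi\ell+2(1-\xi)u^2,\quad U=\sqrt{R-u^2}.
\]
Then $2u^2\le R\le\ell$, and $U=u$ outside $B_1$. For $n\ge1$, define
\[
K=\begin{bmatrix}n^2+1&n\\n&1\end{bmatrix},\qquad\vp=(n^{-1/2}U,\,u),\qquad\lambda_1=(n+1)\ell+\|\Delta U/U\|_{L^\infty}.
\]
We have $\det K=1$, $\rho_1=nR+U^2/n\le(n+1)\ell$ and $\rho_2=R$. Thus the potentials of Lemma~\ref{lem:prescribed} are bounded and $V_1\ge0$. Moreover, $V_2=\ell-R\ge0$ on $B_1$, and $V_2\ge1-2u^2\ge0$ elsewhere. So the lemma applies.

Choose $\vartheta\in\mathcal X\setminus\{0\}$ such that $t=\vartheta/u$ satisfies $\int U^2t=\int u^2t=0$. Then $\vb=t\vp\in T_\vp$ for every $n$. On $B_0$, we have $U^2+u^2=\ell$ and $\Delta u=\mu u$. Using \eqref{eq:jacobi} twice, we get
\begin{align*}
2a(\vb,\vb)-h(\vb,\vb)&=\sum_j\int_\D\varphi_j^2\big(|\nabla t|^2+2\lambda_jt^2\big)-2\int_\D\big(\ell^2+n^{-2}U^4\big)t^2\\
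&=\int_\D u^2|\nabla t|^2+2\big(\ell U^2+\lambda_2u^2-\ell^2\big)t^2+O(1/n)\\
&=\int_\D u^2\big(|\nabla t|^2-2\mu t^2\big)+O(1/n)\\
&=\|\nabla\vartheta\|^2-\mu\|\vartheta\|^2+O(1/n).
\end{align*}
This is negative for large $n$, so $\eta_+>2$.
\end{proof}

Without semidefiniteness, the first range in Theorem~\ref{th:ea} cannot be enlarged at all.

\begin{theorem}[Optimality of $2/3$]\label{th:23}
Let $d=3$ and $\tau>2/3$. On every $\D$, there is a model satisfying {\bf A1}--{\bf A3}, with $p$ depending only on $\tau$, and a ground state at which $\tau$ is unstable for eaRGD.
\end{theorem}

The construction is given in Appendix~\ref{app}.

\subsection{Lagrangian-based gradient descent method}
Let $b^{\rm d}$ consist of the terms of $b$ with $i=j$. For a parameter $\omega\in(0,1)$, LagrRGD uses the metric
\[
g_\vp(\vb,\wb)=a_\vp(\vb,\wb)+b^{\rm d}_\vp(\vb,\wb)-\omega(\vb\Lambda,\wb).
\]
The analysis in \cite{HSY25} takes $\omega$ small enough for this form to be coercive on $H$. Since {\bf B} requires coercivity only on the tangent space, that restriction is not needed here.

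\begin{theorem}[Optimal step size range for LagrRGD]\label{th:lagr}
Let $p\ge2$. At every local minimizer and for every $\omega\in(0,1)$, assumption {\bf B} holds and all $\tau\le2/p$ are admissible. For every $\tau>2/p$, there is a model with positive definite $K$ and a locally quasi-unique ground state at which $\tau$ is unstable for all $\omega$ close to $1$.
\end{theorem}

\begin{proof}
Split $\vb\in T_{\vp_*}$ as $\sum_j\vb^j$, where $\vb^j$ retains only the $j$-th component. Each $\vb^j$ is tangent, so $h^{\rm d}(\vb,\vb):=\sum_jh(\vb^j,\vb^j)\ge0$. We have
\[
g_{\vp_*}=\omega h^{\rm d}+(1-\omega)(a+b^{\rm d})=h^{\rm d}+(1-\omega)(\,\cdot\,\Lambda,\cdot\,).
\]
The first expression shows coercivity on $T_{\vp_*}$, and $g_\vp$ is polynomial in $\vp$. Thus {\bf B} holds. As for the block Jacobi method, the Cauchy--Schwarz inequality for $h\ge0$ gives $h(\vb,\vb)\le p\,h^{\rm d}(\vb,\vb)<p\,g_{\vp_*}(\vb,\vb)$ for $\vb\ne0$. Hence $\eta_+<p$ by \eqref{eq:strict}.

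For the converse, apply Lemma~\ref{lem:prescribed} with $K=\kappa\one\one^T+I$, all $\varphi_j$ equal to the first Dirichlet eigenfunction $u$, and large $\lambda_j$. Take $t\in C_c^\infty(\D,\R)\setminus\{0\}$ with $\int tu^2=0$, and let $\vb=t\vp$. By \eqref{eq:jacobi}, as $\kappa\to\infty$,
\[
h(\vb,\vb)=2\kappa p^2\int_\D u^4t^2+O(1),\qquad h^{\rm d}(\vb,\vb)=2\kappa p\int_\D u^4t^2+O(1).
\]
Fix $\kappa$ with $\tau h(\vb,\vb)>2h^{\rm d}(\vb,\vb)$ and let $\omega\to1$.
\end{proof}

In particular, $\tau=1$ is always admissible for LagrRGD with two components, but not with three.

\section{Global convergence analysis}\label{sec:global}

This section concerns eaRGD. For $\ub\in\OB$, the gradient is $\xb=\grad_a\E(\ub)=\ub-\wb$, where $\A_{\ub,j}w_j=\gamma_ju_j$ and $\gamma_j>0$ is determined by $(u_j,w_j)=N_j$. We abbreviate $a_j=a_{\ub,j}$. Since $a_j(w_j,\xi_j)=\gamma_j(u_j,\xi_j)=0$,
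\begin{equation}\label{eq:pyth}
a_j(w_j,w_j)=\gamma_jN_j,\qquad\gamma_jN_j+a_j(\xi_j,\xi_j)=\lambda_jN_j\le4\E(\ub).
\end{equation}

\begin{proposition}[Convergence of the whole sequence]\label{prop:whole}
Suppose that the step sizes are bounded and that $\E(\vp_k)-\E(\vp_{k+1})\ge c\|\grad_a\E(\vp_k)\|_H^2$ for all $k$. Then $\vp_k$ converges in $H$ to a critical point. The rate is at least algebraic, and it is linear if the limit satisfies the Morse--Bott condition.
\end{proposition}

\begin{proof}
The sequence is bounded in $H$ and the gradients $\xb_k$ tend to $0$. By \eqref{eq:pyth} and its defining equation, $\wb_k$ is bounded in $H^2$. Hence $\vp_k=\xb_k+\wb_k$ has an accumulation point $\vp_*$ in $H$. It is a critical point, and $\E(\vp_k)$ decreases to $\E(\vp_*)$. Now apply Lemma~\ref{lem:length}, starting from an iterate close to $\vp_*$.
\end{proof}

By \cite[Th.~A.3]{HSY25}, this applies to the step sizes of \cite[Th.~6.5]{HSY25}. To allow larger ones, we keep the energy gained by the normalization, which is the term $X$ below.

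\begin{lemma}[One step]\label{lem:onestep}
Let $\vb=\mathcal N(\ub-\tau\xb)$. Write $v_j=\sigma_ju_j-y_j$, where $\sigma_j=(1+\tau^2\|\xi_j\|^2/N_j)^{-1/2}$ and $y_j=\tau\sigma_j\xi_j$. Put $X_j=\lambda_j\|y_j\|^2$, $Y_j=a_j(y_j,y_j)$, $X=\sum X_j$, $Y=\sum Y_j$ and $Z=\langle|y|^2,|y|^2\rangle_K$, where $|y|^2=(|y_j|^2)_j$. Then
\[
\E(\ub)-\E(\vb)\ge\tfrac18X+\big(\tfrac1\tau-\tfrac92\big)Y-\tfrac12Z.
\]
\end{lemma}

\begin{proof}
We have $(1-\sigma_j^2)N_j=\|y_j\|^2$ and $a_j(u_j,\xi_j)=a_j(\xi_j,\xi_j)$. Therefore,
\[
a_\ub(\ub,\ub)-a_\ub(\vb,\vb)=X+(2/\tau-1)Y.
\]
Next, $\delta_j=|v_j|^2-|u_j|^2=-\alpha_j+\beta_j+|y_j|^2$, where $\alpha_j=(1-\sigma_j^2)|u_j|^2\ge0$ and $|\beta_j|\le2|u_j||y_j|$. Assumption {\bf A3} and the Cauchy--Schwarz inequality with the weights $\kappa_{ij}$ give
\begin{gather*}
\langle\alpha,\alpha\rangle_K\le\sum_j(1-\sigma_j^2)^2\int_\D\rho_j|u_j|^2\le X,\qquad\langle\beta,\beta\rangle_K\le4\sum_j\int_\D\rho_j|y_j|^2\le4Y,\\
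|\langle\alpha,\beta\rangle_K|\le2\sum_{i,j}\kappa_{ij}\int_\D\big((1-\sigma_i^2)|u_iu_j|\big)|u_iy_j|\le2\sqrt{XY},\\
|\langle\beta,|y|^2\rangle_K|\le2\sum_{i,j}\kappa_{ij}\int_\D|u_iy_j|\,|y_iy_j|\le2\sqrt{YZ}.
\end{gather*}
As $\langle\alpha,|y|^2\rangle_K\ge0$, it follows that
\[
\langle\delta,\delta\rangle_K\le X+4Y+Z+4\sqrt{XY}+4\sqrt{YZ}\le\tfrac32X+16Y+2Z.
\]
Inserting this into \eqref{eq:diff} proves the claim.
\end{proof}

\begin{theorem}[Global convergence of eaRGD]\label{th:global}
Let $\vp_0\in\OB$, $\E_0=\E(\vp_0)$ and $0<\tau_{\min}\le\tau_k\le\tau_{\max}\le\frac19$. Assume one of the following conditions:
\begin{itemize}
\item[\rm(a)] $d=2$ and $8\|K\|_2N_{\max}\tau_{\max}^2\le1$;
\item[\rm(b)] $d=3$ and $128\|K\|_2^2N_{\max}\E_0\tau_{\max}^5\le1$;
\item[\rm(c)] all $\kappa_{jj}>0$, the matrix $\Gamma\Diag K-K$ is positive semidefinite for some $\Gamma>0$, and $4\Gamma\tau_{\max}^3\le1$ and $2\Gamma(\operatorname{diam}\D)^2\E_0\tau_{\max}^2\le N_{\min}$.
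\end{itemize}
Then the energy is non-increasing and the conclusions of Proposition~\ref{prop:whole} hold.
\end{theorem}

\begin{proof}
Let $\E(\ub)\le\E_0$ and $\tau\in[\tau_{\min},\tau_{\max}]$. It suffices to show that
\begin{equation}\label{eq:Z}
Z\le\tfrac14X+\tfrac1{2\tau}Y.
\end{equation}
Indeed, Lemma~\ref{lem:onestep} then gives $\E(\ub)-\E(\vb)\ge Y/(4\tau)\ge c\|\xb\|_H^2$, because the $\sigma_j$ are bounded below by \eqref{eq:pyth}. Induction and Proposition~\ref{prop:whole} finish the proof.

For (a) and (b), we use $Z\le\|K\|_2\sum_j\|y_j\|_{L^4}^4$ and Ladyzhenskaya's inequality $\|v\|_{L^4}^4\le2^{d-1}\|v\|^{4-d}\|\nabla v\|^d$ for $v=|y_j|$. The diamagnetic inequality and \eqref{eq:pyth} give $\|\nabla|y_j|\|^2\le Y_j\le\tau^2\lambda_jN_j$. In case (a), we conclude that $Z\le2\|K\|_2N_{\max}\tau^2X\le\frac14X$. In case (b),
\[
Z\le4\|K\|_2\tau^2\sum_j\lambda_j^{1/2}N_j\sqrt{X_jY_j}\le8\|K\|_2\tau^2\sqrt{N_{\max}\E_0XY}\le\sqrt{\frac{XY}{2\tau}},
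\]
which implies \eqref{eq:Z}.

In case (c), put $\ell=\operatorname{diam}\D$. By \eqref{eq:kato},
\[
-\Delta|w_j|^2\le2\gamma_j|u_jw_j|-2\kappa_{jj}|u_jw_j|^2\le\frac{\gamma_j^2}{2\kappa_{jj}}.
\]
Comparison with a quadratic polynomial on a slab of width $\ell$ gives $\kappa_{jj}|w_j|^2\le\ell^2\gamma_j^2/16\le\ell^2\lambda_j^2/16$. Since $|y_j|^2\le2\tau^2(|u_j|^2+|w_j|^2)$, we obtain
\[
Z\le\Gamma\sum_j\kappa_{jj}\|y_j\|_{L^4}^4\le2\Gamma\tau^2Y+\tfrac18\Gamma\ell^2\tau^2\sum_j\lambda_jX_j.
\]
Together with $\lambda_j\le4\E_0/N_{\min}$, this gives \eqref{eq:Z}.
\end{proof}

Let $K=\kappa K_0$ with $\kappa\ge1$, where $K_0$ has a positive diagonal, and keep all other data fixed. On a bounded set of initial guesses, $\E_0\le C\kappa$, so (c) allows $\tau_{\max}=c\,\kappa^{-1/2}$. In the bound $(1+\frac92C_KC_0^2)^{-1}$ of \cite[Th.~6.5]{HSY25}, both $C_K$ and $C_0^2$ are at least of order $\kappa$. The exponent $1/2$ is optimal for every such family of models.

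\begin{theorem}[Optimal order of the step size]\label{th:order}
Let $K=\kappa K_0$ as above. There are a bounded subset of $\OB$ and a constant $C_1$ such that, for all large $\kappa$, the subset contains a state at which every eaRGD step with $\tau\ge C_1\kappa^{-1/2}$ increases the energy.
\end{theorem}

\begin{proof}
Choose $\phi\in C_c^\infty(\D,[0,1])$ such that $F=\{x\in\D:\phi(x)\ne1\}$ has measure at most $\epsilon\le|\D|/2$. Choose a real nonzero $\chi\in C_c^\infty(\D\setminus\supp\phi)$. Let $u_j=n_j(\phi+\kappa^{-1/2}\chi)$ with normalizing factors $n_j>0$, so that $c\le n_j^2\le2N_j/|\D|$. Then $\ub$ is bounded in $H$, and $\E(\ub)\le C_2\kappa+O(1)$ with $C_2$ independent of $\epsilon$. Fix $\epsilon$ so small that $(K_0)_{11}N_1^2>16\epsilon C_2$.

By the Cauchy--Schwarz inequality and \eqref{eq:pyth},
\[
\kappa_{11}N_1^2/|\D|\le\kappa_{11}\|u_1w_1\|^2\le\gamma_1N_1\le C\kappa.
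\]
Hence $\gamma_1\ge c\kappa$ and $\|w_1\|_{L^2(\D\setminus F)}\le C$. On $\supp\chi$, the function $\rho_1(\ub)$ is bounded uniformly in $\kappa$. Thus
\[
c\kappa^{1/2}\le\gamma_1(u_1,\chi)=(w_1,\A_{\ub,1}\chi)\le C\|w_1\|,
\]
and $\|u_1-\tau\xi_1\|\ge\tau\|\xi_1\|\ge c\tau\kappa^{1/2}$ for large $\kappa$. The new iterate $\vb$ therefore satisfies $\|v_1\|_{L^2(\D\setminus F)}\le C(1+\tau)/(\tau\kappa^{1/2})$. If $C_1$ and $\kappa$ are large, at least half of the mass of $v_1$ lies in $F$. Then
\[
\E(\vb)\ge\frac{\kappa_{11}}4\int_F|v_1|^4\ge\frac{\kappa_{11}N_1^2}{16\epsilon}>\E(\ub).\qedhere
\]
\end{proof}

Small steps are needed only finitely often, as the following combination of the local and global results shows.

\begin{corollary}[Backtracking]
Let $\tau_*=2/3$, or $\tau_*=\tp$ if $K$ is positive semidefinite. Fix $\beta\in(0,1)$ and $\bar\tau=(1-\beta)\tau_*$. Let $\tau_k$ be the largest of the numbers $2^{-l}\bar\tau$, $l\ge0$, for which $\E(\vp_k)-\E(\vp_{k+1})\ge\beta\tau_ka_{\vp_k}(\xb_k,\xb_k)$. Then, for every initial guess, eaRGD converges in $H$ to a critical point, and $\tau_k=\bar\tau$ for all large $k$.
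\end{corollary}

\begin{proof}
Uniformly on $\{\E\le\E_0\}$, we have $Y=\tau^2(1+O(\tau^2))a_\ub(\xb,\xb)$ and $Z\le CY^2$. By Lemma~\ref{lem:onestep}, the energy decreases by at least $\tau(1-C\tau)a_\ub(\xb,\xb)$. So the $\tau_k$ are bounded below, and Proposition~\ref{prop:whole} applies. At the limit, Theorem~\ref{th:ea} gives $1-\frac12\bar\tau\eta_+>\beta$. By \eqref{eq:descent}, the step $\bar\tau$ is accepted near the limit.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Local convergence of RGD requires no non-degeneracy of the minimizer and no special structure of the metric. The optimal model-independent step size bounds are $2/3$ for eaRGD and $2/p$ for LagrRGD with $p\ge2$, and the optimal order for monotone energy decay of eaRGD is $\kappa^{-1/2}$. The local counterexamples use specially designed potentials, so they are consistent with the good performance of $\tau=1$ reported in \cite{HSY25}.

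Three questions remain open. For positive semidefinite $K$ and $p\ge2$, we have only located the eaRGD threshold in $[\tp,1)$. For general $K$, we have not shown that $2/3$ is optimal when $d=2$ or when $p$ is fixed. Finally, Theorem~\ref{th:order} excludes energy decay for a model-independent constant step size, but it does not exclude non-monotone global convergence.

\appendix
\section{Proof of the optimality of \texorpdfstring{$2/3$}{2/3}}\label{app}

We construct a ground state which is almost constant on a ball $Q$, with $\rho_j\gg V_j\gg\lambda_j$ there. To this end, each component is supplied from its own reservoir through thin channels, which have small capacity because $d=3$. The channels come from the following lemma, whose proof resembles pole pushing in Runge's theorem.

\begin{lemma}\label{lem:wire}
Let $B\subset\R^3$ be a closed ball. There is $\mu>0$, depending only on its radius, with the following property. For every compact connected $\Sigma\supset B$ and every open $O\supset\Sigma$, there is $0\le\chi\in C_c^2(O)$ such that $\{\chi>0\}$ is connected and contains $\Sigma$, and $\Delta\chi+\mu\chi>0$ on $\{\chi>0\}$.
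\end{lemma}

\begin{proof}
The bump $(1-s)_+^3$ with $s=|x-x_0|^2/r^2$ is $C^2$ and has the Laplacian $6r^{-2}(1-s)_+(7s-3)$. This is positive for $\frac37<s<1$. Hence the bump of $B$ satisfies the required inequality for a suitable $\mu$.

For small $\delta$, cover $\Sigma$ by a finite sequence of open balls of radius $\delta$ with centers in $\Sigma$ and closures in $O$. Since $\Sigma$ is connected, we can start at the center of $B$ and keep each further center within $\delta/3$ of an earlier one. Add the bumps of these balls, one at a time, to the bump of $B$. As $\sqrt{3/7}+\frac13<1$, the set $\{s\le\frac37\}$ of each new bump is a compact subset of the positivity set obtained so far. A sufficiently small positive coefficient therefore preserves the inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:23}]
Fix $R>0$ with $\tau\big(1+\frac{2R}{1+R}\big)>2$, and $p$ with $p-1\ge\frac12(4R+2)^2$. Put $\beta=1+R$ and $\sigma=R/(p-1)$.

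\emph{Step 1: a pointwise inequality.} Let $W(y)=\sum_j(y_j-\beta)^2+\sigma\sum_{i<j}y_i^2y_j^2$. We claim that
\begin{equation}\label{eq:W}
W(y)-W(\one)\ge\tfrac12|y-\one|^2\qquad\text{for }y\in[0,\infty)^p.
\end{equation}
With $\delta_j=y_j^2-1\ge-1$, the left side equals $(1+R)|y-\one|^2+\sigma\sum_{i<j}\delta_i\delta_j$. We split the last sum according to $I=\{j:y_j>4R+1\}$. Pairs within $I$ contribute a non-negative amount. Pairs with exactly one index in $I$ contribute at least
\[
-R\sum_{j\in I}\delta_j\ge-(R+\tfrac12)\sum_{j\in I}(y_j-1)^2.
\]
The remaining pairs contribute at least $-\frac\sigma2\sum_{j\notin I}\delta_j^2\ge-R\sum_{j\notin I}(y_j-1)^2$. This proves \eqref{eq:W}.

\emph{Step 2: sources and channels.} Fix a closed ball $Q$ and closed balls $B_1,\ldots,B_p$ of equal radius, such that $Q$ and the doubled balls $2B_j$ are pairwise disjoint subsets of $\D$. Let $\mu$ be as in Lemma~\ref{lem:wire}. Below, $\nu$ is a large parameter, $C$ is independent of $\nu$, and $o(1)$ refers to $\nu\to\infty$.

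Let $G$ be the Dirichlet Green function of $-\Delta+\nu$ in $\D$, so that $0<G(x,x')\le(4\pi|x-x'|)^{-1}$. The function $\Phi=\nu\beta\int_QG(\cdot,x')\,\mathrm dx'$ satisfies $0\le\Phi\le\beta$ and $\Phi\to\beta1_Q$ in $L^2$. For independent points $x_{jl}$, uniformly distributed in $Q$, put
\[
\phi_j=\frac{\nu\beta|Q|}n\sum_{l=1}^nG(\cdot,x_{jl}),\qquad r_j=\phi_j-\Phi.
\]
For each $x$, the $r_j(x)$ are independent, with mean zero and variance at most $C\nu^2/n$. Taking $n$ large, we can therefore fix distinct points with
\begin{equation}\label{eq:r}
\|r_j\|\le1/\nu,\qquad\|r_ir_j\|\le1/\nu\quad(i\ne j).
\end{equation}

Join each $x_{jl}$ to $B_j$ by a polygonal path in $\D$ which avoids $2B_i$ for $i\ne j$. Let $\Sigma_j$ be the union of $B_j$ and its paths. Since $d=3$, the sets $\Sigma_j$ can be made pairwise disjoint. There are disjoint open sets $O_j$ with $\Sigma_j\subset O_j\Subset\D$, and Lipschitz functions $\zeta_j:\D\to[0,1]$, such that for $i\ne j$
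\begin{equation}\label{eq:cut}
\zeta_j|_{O_j}=0,\quad\zeta_j|_{O_i}=1,\quad\|\nabla\zeta_j\|+\|\phi_i\nabla\zeta_j\|\le C,\quad|Q\cap\{\zeta_j<1\}|\le1/\nu.
\end{equation}
To see this, take a fixed cutoff which vanishes near $B_j$ and equals $1$ outside $2B_j$. Multiply it by logarithmic cutoffs around the segments of $\Sigma_j$. Segments have zero capacity in $\R^3$, so these cutoffs can have arbitrarily small Dirichlet integrals and differ from $1$ only in arbitrarily thin neighborhoods. In such neighborhoods $\phi_i$ is bounded, and $\|\phi_i\|\le C$. This gives \eqref{eq:cut}. Put $O=\bigcup_jO_j$.

Let $\chi_j$ be given by Lemma~\ref{lem:wire} for $\Sigma_j\subset O_j$. Modify $\phi_j$ in small balls around its poles, compactly contained in $\{\chi_j>0\}$, so that it becomes smooth and positive. Then $\phi_j\in H_0^1$ and $f_j:=(-\Delta+\nu)\phi_j\in C_c^\infty(\{\chi_j>0\})$. The bounds \eqref{eq:cut} are unchanged, and $\phi_j=\Phi+r_j$ still holds outside $O$.

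\emph{Step 3: the model.} For $M>0$, put $\psi_j=\phi_j+M\chi_j$ and
\[
V_j=\mu+\frac{\Delta\psi_j}{\psi_j},\quad N_j=\|\psi_j\|^2,\quad\Omega_j=0,\quad\kappa_{jj}=0,\quad\kappa_{ij}=\nu\sigma\ \ (i\ne j).
\]
The potential $V_j$ is bounded and equals $\mu+\nu$ outside $O_j$. For large $M$ it is non-negative, because $V_j\psi_j=(\mu+\nu)\phi_j-f_j+M(\Delta\chi_j+\mu\chi_j)$. So {\bf A1}--{\bf A3} hold. For real $\ub\in H$, define
\[
\mathcal J(\ub)=\sum_jq_j(u_j)+\nu\sigma\sum_{i<j}\|u_iu_j\|^2,\qquad q_j(u)=\int_\D\psi_j^2\Big|\nabla\frac u{\psi_j}\Big|^2.
\]
By \eqref{eq:jacobi}, $\mathcal J=2\E-\mu\sum_jN_j$ on the real states in $\OB$. A ground state exists \cite[Th.~2.2]{HSY25}, and taking moduli does not increase the energy. From now on, $\ub$ is a non-negative ground state.

\emph{Step 4: upper bound.} Let $\zeta=\prod_i\zeta_i$ and $\zeta_j'=\prod_{i\ne j}\zeta_i$, and define
\[
z_j=(1-\zeta_j')\phi_j+\tfrac R\beta\zeta\Phi,\qquad\widetilde u_j=\psi_j-z_j.
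\]
Since $z_j=0$ on $O_j$, we have $q_j(\widetilde u_j)=q_j(z_j)=\|z_j\|_\nu^2$, where $\|z\|_\nu^2=\|\nabla z\|^2+\nu\|z\|^2$. The identity $\|\xi\phi\|_\nu^2=\|\phi\nabla\xi\|^2+\int\xi^2\phi(-\Delta+\nu)\phi$ and \eqref{eq:cut} yield
\[
\|(1-\zeta_j')\phi_j\|_\nu\le C,\qquad\|\zeta\Phi\|_\nu^2\le C+\nu\beta^2|Q|.
\]
Hence $q_j(\widetilde u_j)\le\nu(R^2|Q|+o(1))$.

For $i\ne j$, the product $\widetilde u_i\widetilde u_j$ vanishes on $O$. Outside $O$, we have $|\widetilde u_j|\le|r_j|+(1-\frac R\beta\zeta_j)\Phi$. The last term is bounded by $\beta$ and tends to $1_Q$ in $L^2$. By \eqref{eq:r}, $\|\widetilde u_i\widetilde u_j\|^2\le|Q|+o(1)$.

None of the terms of $\mathcal J(\widetilde\ub)$ depends on $M$, and the factors that normalize $\widetilde u_j$ tend to $1$ as $M\to\infty$. Thus, for all $M$ above a threshold depending on $\nu$,
\begin{equation}\label{eq:upper}
\mathcal J(\ub)\le\nu\big(W(\one)|Q|+o(1)\big).
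\end{equation}

\emph{Step 5: lower bound.} Fix $\nu$ and $j$, and let $M\to\infty$. By \eqref{eq:upper}, $q_j(u_j)$ stays bounded. Put $t=u_j/\psi_j$, and let $\bar t\ge0$ be its mean over $B_j$. We have $M^2\int\chi_j^2|\nabla t|^2\le q_j(u_j)$, and $\{\chi_j>0\}$ is connected. By Poincar\'e's inequality, $t-\bar t\to0$ in $L^2_{\rm loc}(\{\chi_j>0\})$.

The function $(t-\bar t)\phi_j$ lies in $H_0^1$, since $\phi_j/\psi_j$ is Lipschitz. Identity \eqref{eq:jacobi} for $\phi_j\le\psi_j$ gives
\[
\nu\|(t-\bar t)\phi_j\|^2\le q_j(u_j)+\int_\D f_j\phi_j(t-\bar t)^2,
\]
and the last integral tends to $0$. In particular, $t-\bar t$ is bounded in $L^2(\supp\chi_j)$. Together with the local convergence, this implies $\|(t-\bar t)\chi_j\|\to0$. Hence $\|u_j-\bar t\psi_j\|/M\to0$. Since $\|u_j\|=\|\psi_j\|\ge M\|\chi_j\|$, we conclude that $\bar t\to1$.

We also have $\lambda_j\le\mu+\mathcal J(\ub)/N_j$ with $N_j\to\infty$. We can therefore fix $M=M(\nu)$ such that \eqref{eq:upper} holds and, for all $j$,
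\[
\nu\|u_j-\phi_j\|_{L^2(\D\setminus O)}^2\le q_j(u_j)+1,\qquad\lambda_j\le\mu+1.
\]
Now let $\nu\to\infty$ and put $Q'=Q\setminus O$. Then $|Q\setminus Q'|\to0$, $\|\phi_j-\beta\|_{L^2(Q')}\to0$, and $\|u_j\|_{L^2(Q')}$ stays bounded. It follows that
\[
\int_{Q'}W(\ub)\le\mathcal J(\ub)/\nu+o(1)\le W(\one)|Q'|+o(1).
\]
By \eqref{eq:W}, $\|u_j-1\|_{L^2(Q')}\to0$ for all $j$.

\emph{Step 6: the Hessian.} Fix a $(p+1)$-dimensional space of real test functions supported in $Q$. For each $\nu$, it contains a function $\vartheta$ with $\|\vartheta\|=1$ such that $\vb=(\zeta\vartheta,\ldots,\zeta\vartheta)\in T_\ub$. By \eqref{eq:cut}, $\vb$ is bounded in $H$ and in $L^\infty$, it vanishes outside $Q'$, and $\|\zeta\vartheta\|\to1$. Since $V_j=\mu+\nu$ on $Q'$ and $\sigma(p-1)=R$, Step~5 gives
\[
a_\ub(\vb,\vb)/\nu\to p(1+R),\qquad b_\ub(\vb,\vb)/\nu\to2pR,\qquad(\vb\Lambda,\vb)/\nu\to0.
\]
Thus $\liminf_{\nu\to\infty}\eta_+\ge1+\frac{2R}{1+R}>2/\tau$, and $\tau$ is unstable for large $\nu$.
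\end{proof}

\begin{thebibliography}{99}

\bibitem{AMA05} P.-A. Absil, R. Mahony, and B. Andrews, \emph{Convergence of the iterates of descent methods for analytic cost functions}, SIAM J. Optim., 16 (2005), pp.~531--547.

\bibitem{AliP87} N. D. Alikakos and D. Phillips, \emph{A remark on positively invariant regions for parabolic systems with an application arising in superconductivity}, Quart. Appl. Math., 45 (1987), pp.~75--80.

\bibitem{AHPS25} R. Altmann, M. Hermann, D. Peterseim, and T. Stykel, \emph{Riemannian optimisation methods for ground states of multicomponent Bose--Einstein condensates}, arXiv:2411.09617.

\bibitem{AttB09} H. Attouch and J. Bolte, \emph{On the convergence of the proximal algorithm for nonsmooth functions involving analytic features}, Math. Program., 116 (2009), pp.~5--16.

\bibitem{FHT26} Z. Feng, P. Henning, and Q. Tang, \emph{Structure and symmetry of the Gross--Pitaevskii ground-state manifold}, arXiv:2603.28174.

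\bibitem{FenT25} Z. Feng and Q. Tang, \emph{On preconditioned Riemannian gradient methods for minimizing the Gross--Pitaevskii energy functional: algorithms, global convergence and optimal local convergence rate}, preprint, 2025.

\bibitem{Hen23} P. Henning, \emph{The dependency of spectral gaps on the convergence of the inverse iteration for a nonlinear eigenvector problem}, Math. Models Methods Appl. Sci., 33 (2023), pp.~1517--1544.

\bibitem{HenP20} P. Henning and D. Peterseim, \emph{Sobolev gradient flow for the Gross--Pitaevskii eigenvalue problem: global convergence and computational efficiency}, SIAM J. Numer. Anal., 58 (2020), pp.~1744--1772.

\bibitem{HenY25} P. Henning and M. Yadav, \emph{Convergence of a Riemannian gradient method for the Gross--Pitaevskii energy functional in a rotating frame}, arXiv:2406.03885.

\bibitem{HSY25} M. Hermann, T. Stykel, and M. Yadav, \emph{Qualitative and quantitative analysis of Riemannian optimization methods for ground states of rotating multicomponent Bose--Einstein condensates}, arXiv:2512.05939.

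\bibitem{Sim83} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math., 118 (1983), pp.~525--571.

\bibitem{Wei75} H. F. Weinberger, \emph{Invariant sets for weakly coupled parabolic and elliptic systems}, Rend. Mat., 8 (1975), pp.~295--310.

\bibitem{ZheZ26} S. Zheng and X. Zhang, \emph{Riemannian Hessian analysis of Sobolev gradient flows for the Gross--Pitaevskii ground state problem}, arXiv:2610.12833.

\end{thebibliography}
\end{document}
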